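\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Diff{\operatorname{Diff}}
\newcommand\Hol{\operatorname{H\ddot ol}}
\newcommand\eps{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\R{\mathbb R}
\newcommand\cP{\mathcal P}
\newcommand\hM{\widehat M}
\newcommand\hf{\widehat f}
\newcommand\hx{\widehat x}
\newcommand\hmu{\widehat\mu}
\newcommand\hnu{\widehat\nu}
\newcommand\hlambda{\widehat\lambda}

\begin{document}

\title[Entropic continuity of Lyapunov exponents]{A short proof of the entropic continuity\\ of Lyapunov exponents on surfaces}
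\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality of Buzzi, Crovisier and Sarig between the discontinuities of the entropy and of the top Lyapunov exponent of surface diffeomorphisms. It covers varying maps, finite smoothness and non-ergodic limits. We add to the projective dynamics one compact coordinate, the length of a tangent vector truncated at $1$. The neutral decomposition is then read off a single weak-$*$ limit, and the entropy bound comes from the upper semi-continuity of the entropy of a finite partition.
\end{abstract}

\maketitle

\section*{Introduction}

When ergodic measures of a smooth surface diffeomorphism converge, their entropies and their Lyapunov exponents can both jump in the limit. Buzzi, Crovisier and Sarig \cite{BCS} discovered that the first jump controls the second. Here is the best known case of their result.

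\begin{theorem*}[Buzzi--Crovisier--Sarig]
For a $C^\infty$ diffeomorphism of a closed surface, consider a weak-$*$ convergent sequence of ergodic measures whose limit is ergodic and has positive entropy. If the entropy passes to the limit along this sequence, then so do both Lyapunov exponents.
\end{theorem*}

The general statement splits the limit measure in two parts, one of which accounts for all the expansion and, up to a term due to finite smoothness, for all the entropy. The known proofs obtain the splitting by cutting typical orbits into pieces of different kinds, and most of their work goes into keeping track of these pieces. We prove the general statement without decomposing any orbit, by passing to a compact extension in which the two parts live on disjoint invariant sets.

\section{Main results}

Let $M$ be a closed $C^\infty$ Riemannian surface. An invariant probability measure $\mu$ of a diffeomorphism $f$ has entropy $h(f,\mu)$ and pointwise Lyapunov exponents $\lambda^-(f,x)\le\lambda^+(f,x)$, with integrals $\lambda^\pm(f,\mu)$. Let
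$$
K(f):=\sup_{x\in M}\|Df_x\|\,\|(Df_x)^{-1}\|,\qquad \kappa(f):=\lim_{n\to\infty}\tfrac1n\log K(f^n).
$$
The limit exists by submultiplicativity. All the results concern the following setting, where $r>1$ is a real number and $C^r$ sizes are measured in a finite atlas.
\begin{enumerate}[(H1)]
\item $f_k,f\in\Diff^r(M)$, $f_k\to f$ uniformly, and $\sup_k\|f_k\|_{C^r}<\infty$.
\item $\nu_k$ is an ergodic probability measure of $f_k$, and $\nu_k\to\mu$ weak-$*$.
\item The limits $h_\infty:=\lim_k h(f_k,\nu_k)$ and $\lambda_\infty:=\lim_k\lambda^+(f_k,\nu_k)$ exist.
\end{enumerate}
The four theorems below are due to Buzzi, Crovisier and Sarig and carry the same letters as in \cite{BCS}. Our contribution is their proof.

\subsection{Ergodic limits}

\begin{maintheorem}\label{t.A}
Assume \textup{(H1)--(H3)} for every $r>1$. If $h_\infty>0$ and $\mu$ is ergodic, then $h(f,\mu)>0$ and
$\displaystyle\frac{h_\infty}{h(f,\mu)}\le\frac{\lambda_\infty}{\lambda^+(f,\mu)}$.
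\end{maintheorem}

\begin{maintheorem}\label{t.B}
Assume \textup{(H1)--(H3)}. If $h_\infty>0$ and $\mu$ is ergodic, then $\lambda^+(f,\mu)>0$ and
$\displaystyle h_\infty-\frac{\kappa(f)}{r-1}\le\frac{\lambda_\infty}{\lambda^+(f,\mu)}\,h(f,\mu)$.
\end{maintheorem}

\subsection{Non-ergodic limits}

\begin{maintheorem}\label{t.C}
Assume \textup{(H1)--(H3)} and $h_\infty>\kappa(f)/(r-1)$. Then $\mu=(1-\beta)\mu_0+\beta\mu_1$ for some $\beta\in(0,1]$ and some $f$-invariant probability measures $\mu_0,\mu_1$ such that $h(f,\mu_1)>0$, $\lambda^+(f,x)>0\ge\lambda^-(f,x)$ for $\mu_1$-a.e.\ $x$, and
$$
\frac1{h(f,\mu_1)}\Bigl(h_\infty-\frac{\kappa(f)}{r-1}\Bigr)\le\beta=\frac{\lambda_\infty}{\lambda^+(f,\mu_1)}.
$$
\end{maintheorem}

These three results follow from a statement on the projective tangent bundle $\hM$, the space of pairs $\hx=(x,E)$ where $E$ is a line in $T_xM$. Set
$$
\hf(x,E):=(f(x),Df_xE),\qquad \vf(x,E):=\log\|Df_x|_E\|,\qquad \hlambda(\hf,\hmu):=\int\vf\,d\hmu .
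$$
A \emph{lift} of $\mu$ is an $\hf$-invariant probability measure which projects to $\mu$.

\begin{maintheorem}\label{t.D}
Assume \textup{(H1)--(H3)} and $\lambda_\infty\ge0$. Let $\hnu_k$ be ergodic lifts of $\nu_k$ with $\hlambda(\hf_k,\hnu_k)=\lambda^+(f_k,\nu_k)$, and suppose that $\hnu_k\to\hmu$ weak-$*$. Then there are $\beta\in[0,1]$ and $\hf$-invariant probability measures $\hmu_0,\hmu_1$, with projections $\mu_0,\mu_1$, such that:
\begin{enumerate}[\quad\rm(1)]
\item $\hmu=(1-\beta)\hmu_0+\beta\hmu_1$;
\item $\lambda_\infty=\beta\lambda^+(f,\mu_1)$;
\item $h_\infty\le\beta h(f,\mu_1)+\kappa(f)/(r-1)$;
\item if $\beta<1$, then $\hlambda(\hf,\hmu_0)=0$;
\item if $\beta>0$, then $\hlambda(\hf,\hmu_1)=\lambda^+(f,\mu_1)$ and $\lambda^+(f,x)>0$ for $\mu_1$-a.e.\ $x$;
\item if $h_\infty>0$, then $\lambda^-(f,x)\le0$ for $\mu$-a.e.\ $x$.
\end{enumerate}
\end{maintheorem}

\subsection{Additional comments}
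Write $\lambda(T):=\lim_n\frac1n\log\|DT^n\|_{\sup}$. The statements in \cite{BCS} assume $r>2$. In place of $\kappa(f)$ they have $\lambda(f)+\lambda(f^{-1})$ in Theorems~\ref{t.B} and~\ref{t.C}, and $\lambda(\hf)$ in Theorem~\ref{t.D}. Both quantities are at least $\kappa(f)$ (see \S\ref{ss.kappa}), so the statements above contain the original ones.

The decomposition that we construct does not depend on $r$. Hence the error term in (3) disappears when $f_k\to f$ in the $C^\infty$ topology.

\subsection{Related works}

\subsubsection*{Earlier proofs}
The argument of \cite{BCS} defines $\hmu_0$ as an iterated limit of empirical measures along \emph{neutral blocks}, which are long stretches of orbit without expansion. It then groups the ergodic components of $\mu_1$ by entropy, cuts orbits into segments of several classes, counts the possible patterns, and applies Yomdin theory on $\hM$ at two scales. Buzzi's lectures \cite{Buzzi} present a lighter version, which proves (3) for a single $C^\infty$ map with the topological entropy in place of $h(f,\mu_1)$.

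The closest work to ours is Burguet's \cite{BurguetMax}. He allows any $r>1$, uses entropies of partitions, and reparametrizes curves in $M$ rather than in $\hM$. We follow him on these three points. His proof splits orbits according to the gaps between hyperbolic times at which the unstable manifold has bounded geometry. It then estimates the entropy of a partition iterated along the resulting point-dependent sets of times. It also gives a sharper error term, which we do not recover: $(1-\beta)\alpha$ for any $\alpha>\lambda(f)/r$, with a decomposition depending on $\alpha$. Related results have been obtained for one-dimensional maps by Delplanque and Li \cite{DL}, and in arbitrary dimension by Burguet, Liao and Tong \cite{BLT}, who combine a reparametrization tree with record times.

The present proof selects no sets of times, counts no patterns, and takes no limit over block lengths. Apart from textbook ergodic theory, it uses only the classical results recalled in \S\ref{ss.exponents}, \S\ref{ss.LW} and \S\ref{ss.LY}.

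\subsubsection*{Borrowed ideas}
The principle that unstable curves create no entropy while they recover from a contraction comes from \cite{BCS}, as does the way of excluding sources. Our tame curves are a variant of Burguet's bounded curves, and Lemmas~\ref{l.poly} and~\ref{l.image} are a crude form of his reparametrization lemma \cite{BurguetSex,BurguetSRB}, which builds on Yomdin's work \cite{Yomdin}. We include their proofs. In the variable $-\log s$, the recursion \eqref{e.F} is Lindley's equation from queueing theory \cite{Lindley}, and Lemma~\ref{l.lift} is Loynes' stationary solution \cite{Loynes}. What we believe to be new is the use of this recursion as a compact extension of $\hf$, together with Propositions~\ref{p.entropy} and~\ref{p.neutral}.

\section{An overview of the proof}

\subsection{One more coordinate}
Iterate a short piece of unstable curve, and cut it back to a fixed length whenever it grows longer. To first order, its normalized length evolves by $s\mapsto\min\{1,se^{\vf}\}$. We make $s\in[0,1]$ a coordinate of the system. Each $\hnu_k$ lifts to a measure $m_k$ on $\{s>0\}$, but a limit $m$ of these lifts may charge the invariant set $\{s=0\}$. Up to components with zero exponent, this escaping mass is the neutral part $(1-\beta)\hmu_0$.

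The exponent of $\nu_k$ is the average amount of cutting. This is the integral of a continuous function which vanishes on $\{s=0\}$, and (2) follows.

As long as $s$ is small, no cutting is needed, so one can follow the piece without knowing where it is. Hence a partition $\cP$ which is fine where $s$ is not small, and has \emph{a single atom} near $\{s=0\}$, captures the entropy of every $\nu_k$ up to Yomdin's error term. The entropy of $\cP$ is upper semi-continuous and receives no contribution from $\{s=0\}$. This gives (3).

\subsection{Organisation of the paper}
Section~\ref{s.tangent} introduces the extension. Section~\ref{s.curves} contains the tools on curves, and Section~\ref{s.cover} uses them to bound the entropy by that of $\cP$. Section~\ref{s.neutral} decomposes the limit measure. Theorem~\ref{t.D} is proved in Section~\ref{s.proof}, and the other statements in Section~\ref{s.supp}.

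\subsection{Standing notations}
A change of Riemannian metric adds a continuous coboundary to $\vf$ and affects none of the statements. So we embed $M$ in some $\R^d$, use the induced metric, and measure diameters in $\R^d$. The letters $C,C'$ denote constants which depend only on $r$ and $M$ and may change from line to line. Intervals are compact and may be reduced to a point, and $|J|$ is the length of $J$. An index $k$ marks the objects associated with $f_k$.

\section{Tangent dynamics with a truncated length}\label{s.tangent}

\subsection{Review of Lyapunov exponents}\label{ss.exponents}
Let $f\in\Diff^r(M)$, $r>1$. We use three standard facts.
\begin{enumerate}[\quad(L1)]
\item (Oseledets) For almost every $x$ with respect to any invariant measure, and every line $E\subset T_xM$, the limit
$$\vf^*(x,E):=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\vf(\hf^j(x,E))=\lim_{n\to\infty}\frac1n\log\|Df^n_x|_E\|$$
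exists and equals $\lambda^+(f,x)$ or $\lambda^-(f,x)$.
\item (Ruelle's inequality \cite{Ruelle78}, for $f$ and $f^{-1}$) If $\nu$ is ergodic, then $h(f,\nu)\le\max\{\lambda^+(f,\nu),0\}$ and $h(f,\nu)\le\max\{-\lambda^-(f,\nu),0\}$.
\item (\cite[\S6]{Ruelle79}) An ergodic measure with two positive exponents is carried by a hyperbolic repelling periodic orbit.
\end{enumerate}
By (L2), an ergodic measure $\nu$ with positive entropy is \emph{hyperbolic}, meaning that $\lambda^-(f,\nu)<0<\lambda^+(f,\nu)$. Its \emph{unstable lift} is its image under $x\mapsto(x,E^u(x))$, where $E^u$ is the unstable Oseledets line. This is the only ergodic lift with $\hlambda>0$, because the typical lines of such a lift are exponentially contracted by backward iteration.

\subsection{The extension}
Let $X:=\hM\times[0,1]$ and define a continuous map $F\colon X\to X$ by
\begin{equation}\label{e.F}
F(\hx,s):=\bigl(\hf(\hx),\,\min\{1,\,s\,e^{\vf(\hx)}\}\bigr).
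\end{equation}
We write $s(z)$ for the last coordinate of $z\in X$, and regard $\vf$ and $\vf^*$ as functions on $X$. The set $X_+:=\{s>0\}$ satisfies $F^{-1}X_+=X_+$.

\begin{lemma}\label{l.lift}
Let $\hnu$ be an ergodic measure of $\hf$ with $\hlambda(\hf,\hnu)>0$. Then
$$
\bar s(\hx):=\inf_{n\ge0}\ \exp\sum_{j=1}^n\vf(\hf^{-j}\hx)
$$
belongs to $(0,1]$ for $\hnu$-a.e.\ $\hx$. The image of $\hnu$ under $\hx\mapsto(\hx,\bar s(\hx))$ is an ergodic $F$-invariant measure carried by $X_+$.
\end{lemma}

\begin{proof}
The sum vanishes for $n=0$, and tends to $+\infty$ almost everywhere by the ergodic theorem. This gives the first claim. Separating the term $n=0$ gives $\bar s\circ\hf=\min\{1,\bar s\,e^\vf\}$, so the map $\hx\mapsto(\hx,\bar s(\hx))$ intertwines $\hf$ and $F$.
\end{proof}

We call this measure the \emph{graph lift} of $\hnu$.

\subsection{The extension adds no entropy}\label{ss.LW}
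Let $\pi$ be a continuous surjection which intertwines two continuous self-maps $S,T$ of compact metric spaces. Ledrappier and Walters \cite{LW} showed that if every fiber of $\pi$ has zero topological entropy for $S$, then $h(S,m)=h(T,\pi_*m)$ for every $S$-invariant probability measure $m$.

\begin{lemma}\label{l.fiber}
If $m$ is an $F$-invariant probability measure with projection $\mu$ on $M$, then $h(F,m)=h(f,\mu)$.
\end{lemma}

\begin{proof}
Apply this result to $X\to\hM$ and to $\hM\to M$. The fiber maps are monotone maps of intervals in the first case and homeomorphisms of circles in the second. List the points of an $(n,\delta)$-separated subset of a fiber in linear or cyclic order. Every pair of neighbors is $\delta$-apart at one of the $n$ times, and at any given time this happens for $O(1/\delta)$ pairs. So the set has $O(n/\delta)$ points, and the fibers have zero entropy.
\end{proof}

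\section{Entropy formulas and tame curves}\label{s.curves}

\subsection{Entropy and unstable dimension}\label{ss.LY}

\begin{theorem}[Pesin, Ledrappier--Young]\label{t.LY}
Let $\nu$ be an ergodic hyperbolic measure of $f\in\Diff^r(M)$, $r>1$. The unstable manifold of almost every point is an injectively immersed $C^r$ curve, tangent to $E^u$ at each of its Oseledets regular points. The conditional measures of $\nu$ for a measurable partition subordinate to these curves have pointwise dimension $h(f,\nu)/\lambda^+(f,\nu)$ almost everywhere.
\end{theorem}

See \cite{Pesin,Ruelle79} for the unstable manifolds and \cite{LY} for the dimension. The extension of the latter to $1<r<2$, which is not needed for the range treated in \cite{BCS}, is in \cite{Brown}.

A Borel set $Z$ with $\nu(Z)>0$ has positive conditional measure on some compact arc of an unstable manifold. So, by the mass distribution principle, there is a $C^r$ arc $\sigma\colon[0,1]\to M$ with non-vanishing derivative, contained in an unstable manifold, such that
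\begin{equation}\label{e.dim}
\dim_H\sigma^{-1}(Z)\ge h(f,\nu)/\lambda^+(f,\nu).
\end{equation}

\subsection{Tame curves}
Write $\rho:=r-1=\ell+\theta$, with $\ell\ge0$ an integer and $0<\theta\le1$. For a vector-valued or matrix-valued $C^\rho$ function $v$ on an interval $J$, let
$$
N_J(v):=\sum_{i=1}^{\ell}|J|^i\sup_J|v^{(i)}|+|J|^\rho\,\Hol_\theta(v^{(\ell)}|_J),\qquad \|v\|_J:=\sup_J|v|+N_J(v),
$$
where $\Hol_\theta$ is the H\"older constant of exponent $\theta$. These quantities are unchanged by affine changes of the variable. The oscillation of $v$ on $J$ is at most $N_J(v)$, the Leibniz rule gives $\|Av\|_J\le C\|A\|_J\|v\|_J$, and
\begin{equation}\label{e.scale}
N_I(v)\le(|I|/|J|)^{\min\{1,\rho\}}N_J(v)\qquad\text{for } I\subset J,\ |J|>0.
\end{equation}

\begin{definition}
A non-vanishing function $v$ is \emph{tame on $J$} if $N_J(v)\le\frac12\min_J|v|$. A $C^r$ curve $\gamma$ in $M\subset\R^d$ is \emph{tame on $J$} if its derivative $\gamma'$ is.
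\end{definition}

Tameness passes to subintervals. If the curve $\gamma$ is tame on $J=[a,b]$, then $|\gamma'(t')-\gamma'(t)|\le\frac12|\gamma'(t)|$ for all $t,t'\in J$. Therefore, for every $t\in J$,
\begin{equation}\label{e.tame}
\|\gamma'\|_J\le2|\gamma'(t)|\qquad\text{and}\qquad |J|\,|\gamma'(t)|\le2|\gamma(b)-\gamma(a)|,
\end{equation}
the second inequality being obtained by integrating in $t'$.

\subsection{Subdivision estimates}

\begin{lemma}\label{l.poly}
Let $v\colon J\to\R^d\setminus\{0\}$ satisfy $\|v\|_J\le\Lambda\min_J|v|$ with $\Lambda\ge2$. Then $J$ is a union of at most $C\Lambda^{1/\rho}\log\Lambda$ intervals on which $v$ is tame.
\end{lemma}

\begin{proof}
We may assume that $J=[0,1]$ and $\min_J|v|=1$. We cut three times.

First cut $J$ into $\lceil(4\Lambda)^{1/\rho}\rceil$ equal intervals $I$, so that $|I|^\rho\Hol_\theta(v^{(\ell)})\le\frac14$. Let $p$ be the Taylor polynomial of $v$ of order $\ell$ at an endpoint of $I$. Successive integrations give $|I|^i\sup_I|(v-p)^{(i)}|\le\frac14$ for $i=\ell,\dots,0$. Hence, on $I$,
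$$
|v-p|\le\tfrac14,\qquad N_I(v-p)\le\tfrac14(\ell+1),\qquad \tfrac12\le|p|\le2\Lambda .
$$

Next, unless $|p|$ is constant, cut $I$ at the points where $|p|$ is a power of $2$. Since $|p|^2$ is a polynomial of degree at most $2\ell$, this produces at most $C\log\Lambda$ intervals $I'$. On each of them $a\le|p|\le2a$ for some $a\ge\frac12$, and so $|v|\ge a/2$. All norms on the polynomials of degree at most $\ell$ on $[0,1]$ are equivalent, so $N_{I'}(p)\le Ca$. It follows that $N_{I'}(v)\le C'\min_{I'}|v|$.

Finally, by \eqref{e.scale}, cutting $I'$ into a bounded number of equal parts makes $v$ tame on each part.
\end{proof}

\begin{lemma}\label{l.image}
There is $C_0=C_0(r,M)$, and for each $Q\ge1$ there is $\eps>0$, with the following property. Let $g\in\Diff^r(M)$ satisfy $\|g\|_{C^r}\le Q$ and $\|Dg^{-1}\|_{\sup}\le Q$. Let $\gamma$ be a curve which is tame on $J$, with $|J|\min_J|\gamma'|\le\eps$. Then $J$ is a union of at most
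$$
Y(g):=C_0\,K(g)^{1/(r-1)}\log(2K(g))
$$
intervals on which $g\circ\gamma$ is tame.
\end{lemma}

\begin{proof}
We may assume that $J=[0,1]$ and $\eps\le1$. Then $\|\gamma'\|_J\le2\eps$ by \eqref{e.tame}. Extend $g$ to a map $G$ on a neighborhood of $M$ in $\R^d$ by precomposing with the nearest point projection. Note that $\|DG_x\|=\|Dg_x\|$ for $x\in M$. Let $A(t):=DG_{\gamma(t)}$ and $v:=(g\circ\gamma)'=A\gamma'$.

If $\ell=0$, then $\Hol_\theta(A)\le\Hol_\theta(DG|_M)(2\eps)^\theta$. If $\ell\ge1$, the chain rule writes $A^{(i)}$, for $1\le i\le\ell$, as a sum of terms $D^{j+1}G_\gamma(\gamma^{(i_1)},\dots,\gamma^{(i_j)})$ with $1\le j\le i$. Each term contains at least one derivative of $\gamma$. In both cases $N_J(A)\le c\,\eps^\theta$, where $c$ depends only on $r$, $M$ and $Q$. Choose $\eps$ so that $c\,\eps^\theta\le1/Q$.

Let $t_0$ be a point where $|v|$ is minimal, and let $B:=Dg_{\gamma(t_0)}$. Since $\|B\|\ge1/Q$, we have $\|A\|_J\le\|B\|+2N_J(A)\le3\|B\|$. By the Leibniz rule and \eqref{e.tame},
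$$
\|v\|_J\le C\|B\|\,|\gamma'(t_0)|\le C\|B\|\,\|B^{-1}\|\,|v(t_0)|\le CK(g)\min_J|v| .
$$
Now apply Lemma~\ref{l.poly}.
\end{proof}

Since $C_0$ does not depend on the map,
\begin{equation}\label{e.Y}
\lim_{q\to\infty}\tfrac1q\log Y(f^q)=\kappa(f)/(r-1).
\end{equation}

\section{The main covering lemma}\label{s.cover}

\subsection{Statements}
Fix $Q\ge1$ and an integer $q\ge1$. In this section $f\in\Diff^r(M)$ is any map with $\|f\|_{C^r}\le Q$ and $\|Df^{-1}\|_{\sup}\le Q$, and $g:=f^q$. The corresponding norms of $g$ are bounded in terms of $r,M,Q,q$. So there is a number
$$\eps=\eps(r,M,Q,q)\in(0,Q^{-q}]$$
for which the conclusion of Lemma~\ref{l.image} holds for all these maps $g$.

\begin{definition}
A finite Borel partition of $X$ is \emph{adapted} if each atom either is contained in $\{s<\eps\}$, or projects to a subset of $M$ of diameter at most $\eps/2$.
\end{definition}

\begin{lemma}\label{l.cover}
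Let $\cP$ be adapted, let $\sigma\colon[0,1]\to M$ be a $C^r$ curve with non-vanishing derivative, and let $T\subset[0,1]$. For $t\in T$, let $z(t)\in X$ be a point above $(\sigma(t),\R\sigma'(t))$, and assume that $\inf_{t\in T} s(z(t))>0$. Then there is $c>0$ such that, for all $n\ge0$ and all $P_1,\dots,P_n\in\cP$, the set
$$
T_n:=\{t\in T:\ F^{qj}z(t)\in P_j\text{ for }1\le j\le n\}
$$
is covered by at most $c\,Y(g)^n$ intervals $J$ such that $g^n\circ\sigma$ is tame on $J$ and
\begin{equation}\label{e.ind}
|J|\,|(g^n\circ\sigma)'(t)|\le\min\{\eps,\ s(F^{qn}z(t))\}\qquad\text{for all }t\in J\cap T_n .
\end{equation}
\end{lemma}

\begin{proposition}\label{p.entropy}
Let $\nu$ be an ergodic hyperbolic measure of $f$, and let $m$ be the graph lift of its unstable lift. Then every adapted partition $\cP$ satisfies
$$
h(f,\nu)\le h(F,m,\cP)+\tfrac1q\log Y(f^q).
$$
\end{proposition}

\subsection{Proof of Lemma~\ref{l.cover}}
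We first observe that, for $z=(x,E,s)\in X$,
\begin{equation}\label{e.notrunc}
s(F^qz)<\eps\quad\Longrightarrow\quad s(F^qz)=s(z)\,\|Dg_x|_E\| .
\end{equation}
Indeed $s\circ F\ge s/Q$, so if $s(F^iz)=1$ for some $1\le i\le q$, then $s(F^qz)\ge Q^{-q}\ge\eps$. Otherwise the minimum in \eqref{e.F} is given by its second term at each of the $q$ steps.

We argue by induction on $n$. For $n=0$, cut $[0,1]$ into $c$ equal intervals. When $c$ is large, \eqref{e.ind} holds, and $\sigma$ is tame on each interval by \eqref{e.scale}.

Suppose that $T_n$ has been covered, and put $\gamma:=g^n\circ\sigma$. Let $J$ be an interval of the cover which meets $T_{n+1}\subset T_n$. By \eqref{e.ind} and Lemma~\ref{l.image}, $J$ is a union of at most $Y(g)$ intervals $I$ on which $g\circ\gamma$ is tame. Discard those which miss $T_{n+1}$, and replace each of the others by the smallest interval $J'$ containing $I\cap T_{n+1}$. The intervals $J'$ cover $T_{n+1}$, there are at most $c\,Y(g)^{n+1}$ of them, and $g\circ\gamma$ is tame on each.

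It remains to check \eqref{e.ind} at a point $t\in J'\cap T_{n+1}$. The point $z:=F^{qn}z(t)$ lies above $(\gamma(t),E)$, where $E:=\R\gamma'(t)$, and $F^qz\in P_{n+1}$.

\smallskip
\noindent\emph{Case (a): $s(F^qz)<\eps$.} By the induction hypothesis and \eqref{e.notrunc},
$$
|J'|\,|(g\circ\gamma)'(t)|\le|J|\,|\gamma'(t)|\,\|Dg_{\gamma(t)}|_E\|\le s(z)\,\|Dg_{\gamma(t)}|_E\|=s(F^qz).
$$

\noindent\emph{Case (b): $s(F^qz)\ge\eps$.} Then $P_{n+1}$ is not contained in $\{s<\eps\}$, so its projection to $M$ has diameter at most $\eps/2$. The curve $g\circ\gamma$ sends both endpoints of $J'$ into the closure of this projection. By \eqref{e.tame}, $|J'|\,|(g\circ\gamma)'(t)|\le\eps$.

\smallskip
In each case the bound obtained is $\min\{\eps,s(F^qz)\}$, as required.\qed

\subsection{Proof of Proposition~\ref{p.entropy}}
Let $H:=h(F,m,\cP)$, $\lambda:=\lambda^+(f,\nu)$ and $0<\eta<\lambda$. The measure $m$ is the image of $\nu$ under the map $\zeta(x):=(x,E^u(x),\bar s(x,E^u(x)))$. Let $\cP_n(z)$ be the atom of $\cP_n:=\bigvee_{j=1}^nF^{-j}\cP$ which contains $z$.

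By the theorems of Oseledets and Shannon--McMillan--Breiman, there are an integer $n_0$ and a Borel set $Z$ of Oseledets regular points, with $\nu(Z)>0$, such that for all $x\in Z$ and $n\ge n_0$,
$$
s(\zeta(x))\ge1/n_0,\qquad \|Df^n_x|_{E^u(x)}\|\ge e^{n(\lambda-\eta)},\qquad m\bigl(\cP_n(\zeta(x))\bigr)\ge e^{-n(H+\eta)} .
$$
Take an unstable arc $\sigma$ satisfying \eqref{e.dim}. It is tangent to $E^u$ at the points of $Z$, so Lemma~\ref{l.cover} applies to $T:=\sigma^{-1}(Z)$ and $z(t):=\zeta(\sigma(t))$.

Let $n\ge n_0$. At most $e^{qn(H+\eta)}$ atoms of $\cP_{qn}$ meet $\zeta(Z)$, so at most this many sequences $(P_1,\dots,P_n)$ give a non-empty set $T_n$. By \eqref{e.ind}, the set $T$ is therefore covered by at most $c\,Y(g)^ne^{qn(H+\eta)}$ intervals of length at most $\eps\,e^{-qn(\lambda-\eta)}/\min|\sigma'|$. Letting $n\to\infty$, we get
$$
\frac{h(f,\nu)}{\lambda}\le\dim_HT\le\frac{H+\eta+\frac1q\log Y(g)}{\lambda-\eta}.
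$$
Now let $\eta\to0$.\qed

\section{The neutral decomposition}\label{s.neutral}

Let $X_1$ be the set of points of $X_+$ at which $\vf^*$ exists and is positive. It satisfies $F^{-1}X_1=X_1$.

\begin{proposition}\label{p.neutral}
Suppose that $f_k\to f$ in the $C^1$ topology. Let $\hnu_k$ be ergodic measures of $\hf_k$ with $\hlambda(\hf_k,\hnu_k)\to\lambda_\infty>0$, whose graph lifts $m_k$ converge weak-$*$ to a measure $m$. Then $m$ is $F$-invariant and:
\begin{enumerate}[\quad\rm(i)]
\item $\vf^*=0$ at $m$-almost every point of $X_+\setminus X_1$;
\item $\int_{X_1}\vf\,dm=\int_X\vf\,dm=\lambda_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The amount cut off in \eqref{e.F} is measured by the function
$$u(\hx,s):=\log\max\{1,s\,e^{\vf(\hx)}\}.$$
It is continuous and non-negative on $X$, and it vanishes on $\{s=0\}$. We have $F_k\to F$, $\vf_k\to\vf$ and $u_k\to u$ uniformly. In particular $m$ is $F$-invariant and $\int\vf\,dm=\lambda_\infty$.

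On $X_+$ we have $\vf-u=\log s\circ F-\log s$. Writing $u^*$ for the limit of the Birkhoff averages of $u$, we get
$$
\vf^*(z)-u^*(z)=\lim_{n\to\infty}\tfrac1n\log s(F^nz)\qquad\text{for $m$-a.e.\ }z\in X_+ .
$$
By Poincar\'e recurrence, $\log s(F^nz)$ is bounded along a subsequence for almost every $z\in X_+$, so the limit is zero. Thus $\vf^*=u^*\ge0$ almost everywhere on $X_+$. This proves (i), and shows that
$$
\int_{X_1}\vf\,dm=\int_{X_+}\vf\,dm=\int_Xu\,dm .
$$
The same argument applies to $(F_k,m_k)$. Since $m_k(X_+)=1$, it gives $\int u_k\,dm_k=\int\vf_k\,dm_k=\hlambda(\hf_k,\hnu_k)$. Hence $\int u\,dm=\lambda_\infty$, which proves (ii).
\end{proof}

\section{Proof of the main theorem}\label{s.proof}

We now prove Theorem~\ref{t.D}. By (H1) and the Arzel\`a--Ascoli theorem, $f_k\to f$ in the $C^1$ topology. So $\hlambda(\hf,\hmu)=\lambda_\infty$, and some $Q\ge1$ bounds all the norms $\|f_k\|_{C^r}$ and $\|Df_k^{-1}\|_{\sup}$. We are free to pass to subsequences.

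\subsection{Reductions}
If $\lambda_\infty=0$, then $h_\infty=0$ by (L2), and the theorem holds with $\beta=0$ and $\hmu_0=\hmu_1=\hmu$.

Suppose next that $\lambda^-(f,\cdot)>0$ on a set of positive $\mu$-measure. There are at most countably many hyperbolic repelling periodic points, so by (L3) one of them, say $x$, is an atom of $\mu$. Choose a multiple $p$ of its period and a small closed ball $U$ centered at $x$ such that $f_k^{-p}$ is a contraction of $U$ into itself for all large $k$. The fixed point $x_k$ of this contraction tends to $x$.

For large $k$ we have $\nu_k(U)>0$. By recurrence and ergodicity, $\nu_k$ is then the periodic measure on the orbit of $x_k$. Hence $h_\infty=0$ and $\mu$ is the periodic measure on the orbit of $x$. Moreover $\lambda_\infty=\lambda^+(f,\mu)>0$, by continuity of the spectral radius. The theorem holds with $\beta=1$ and $\hmu_0=\hmu_1=\hmu$.

From now on we assume that
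\begin{equation}\label{e.red}
\lambda_\infty>0\qquad\text{and}\qquad\lambda^-(f,x)\le0\ \text{ for $\mu$-a.e.\ }x .
\end{equation}
In particular (6) holds.

\subsection{The decomposition and the exponents}
Passing to a subsequence, we may assume that the graph lifts $m_k$ of $\hnu_k$ are defined and converge to a measure $m$ on $X$. It projects to $\hmu$. Let $\beta:=m(X_1)$, which is positive by Proposition~\ref{p.neutral}(ii). Let $\hmu_1$ and $\hmu_0$ be the projections to $\hM$ of the normalized restrictions of $m$ to $X_1$ and to $X\setminus X_1$. If $\beta=1$, take $\hmu_0:=\hmu$.

Then (1) holds, and Proposition~\ref{p.neutral}(ii) gives
$$\beta\,\hlambda(\hf,\hmu_1)=\lambda_\infty,\qquad(1-\beta)\,\hlambda(\hf,\hmu_0)=0 .$$
The second identity is (4). For $\hmu_1$-a.e.\ $(x,E)$, the number $\vf^*(x,E)$ is positive, so it equals $\lambda^+(f,x)$ by (L1) and \eqref{e.red}. This proves (5), and then the first identity gives (2).

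\subsection{The entropy bound}
It remains to prove (3), and we may assume that $h_\infty>0$. For large $k$, the measure $\nu_k$ is then hyperbolic and $\hnu_k$ is its unstable lift.

\subsection*{Step 1 (The partition)}
Fix $q\ge1$ and let $\eps=\eps(r,M,Q,q)$ be as in Section~\ref{s.cover}. Choose $\delta\in(0,\eps)$ with $m\{s=\delta\}=0$. Choose a finite Borel partition of $M$ into sets $A$ of diameter at most $\eps/2$ with $\mu(\partial A)=0$. Let $\cP$ consist of the set $\{s<\delta\}$ and the sets $\{x\in A,\ s\ge\delta\}$. This partition is adapted, and the boundaries of its atoms are $m$-null. By Proposition~\ref{p.entropy}, for all large $k$,
$$
h(f_k,\nu_k)\le h(F_k,m_k,\cP)+\tfrac1q\log Y(f_k^q).
$$

\subsection*{Step 2 (The limit in $k$)}
Fix $n\ge1$. The law of $(F_kz,\dots,F_k^nz)$ under $m_k$ converges weak-$*$ to the law of $(Fz,\dots,F^nz)$ under $m$. The latter gives zero mass to the boundary of any product of atoms of $\cP$. So
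$$
h(F_k,m_k,\cP)\le\frac1nH_{m_k}\Bigl(\bigvee_{j=1}^nF_k^{-j}\cP\Bigr)\xrightarrow[k\to\infty]{}\frac1nH_m\Bigl(\bigvee_{j=1}^nF^{-j}\cP\Bigr).
$$
Also $Y(f_k^q)\to Y(f^q)$. Letting $n\to\infty$, we obtain
$$
h_\infty\le h(F,m,\cP)+\tfrac1q\log Y(f^q).
$$

\subsection*{Step 3 (The entropy of the partition in the limit)}
The quantity $h(F,m,\cP)$ is affine in $m$, so we can treat three invariant sets separately.
\begin{itemize}
\item[--] The set $\{s=0\}$ lies in a single atom of $\cP$, and contributes nothing.
\item[--] On $X_+\setminus X_1$ we have $\vf^*=0$ almost everywhere. By (L1), almost every ergodic component of the projection of this part of $m$ to $M$ has a zero exponent. By (L2) and Lemma~\ref{l.fiber}, this part contributes nothing either.
\item[--] The set $X_1$ contributes at most $\beta h(f,\mu_1)$, by Lemma~\ref{l.fiber}.
\end{itemize}
Therefore $h_\infty\le\beta h(f,\mu_1)+\frac1q\log Y(f^q)$. Neither $\beta$ nor $\mu_1$ depends on $q$, so (3) follows from \eqref{e.Y}. Theorem~\ref{t.D} is proved.\qed

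\section{Supplements}\label{s.supp}

\subsection{Comparison of the error terms}\label{ss.kappa}
The bound $\kappa(f)\le\lambda(f)+\lambda(f^{-1})$ is immediate from the definitions. A linear isomorphism $B$ between Euclidean planes acts on lines, and for the angle metric the derivative of this action at $E$ has modulus $|\det B|/\|B|_E\|^2$. The maximum over $E$ is $\|B\|\,\|B^{-1}\|$. When $r\ge2$, restricting $D\hf^n$ to the fibers of $\hM$ therefore gives $K(f^n)\le\|D\hf^n\|_{\sup}$, whence $\kappa(f)\le\lambda(\hf)$.

\subsection{Proofs of Theorems~\ref{t.A}, \ref{t.B} and \ref{t.C}}
In all three statements $h_\infty>0$. By (L2), $\lambda_\infty>0$ and $\nu_k$ is hyperbolic for large $k$. Apply Theorem~\ref{t.D} to a convergent subsequence of the unstable lifts. Item (2) gives $\beta>0$ and $\beta=\lambda_\infty/\lambda^+(f,\mu_1)$. Theorem~\ref{t.C} now follows from (1), (3), (5) and (6). If $\mu$ is ergodic, then $\mu_1=\mu$, and (3) is Theorem~\ref{t.B}. Letting $r\to\infty$ gives Theorem~\ref{t.A}.

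In the situation of the introduction, consider any subsequence along which $\lambda^+(f,\nu_k)$ converges. We get $h(f,\mu)\le\beta h(f,\mu)$, so $\beta=1$ and $\lambda_\infty=\lambda^+(f,\mu)$. Thus the top exponent converges. So does the other one, because their sum is the integral of the continuous function $\log|\det Df|$.\qed

\end{document}
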